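\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\SO}{\mathrm{SO}_2}
\newcommand{\M}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[A short proof of arithmetic uniform QUE]{A Short Proof of Arithmetic
Uniform Quantum Unique Ergodicity for Flat Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Q.~Ma's uniform quantum unique ergodicity theorem for
unitary flat bundles over arithmetic surfaces, using only one Hecke operator.
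The recurrence and entropy hypotheses of Lindenstrauss's measure rigidity
theorem both follow from a single Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The \emph{quantum unique ergodicity} conjecture (QUE) of Rudnick--Sarnak
\cite{RS} predicts that high-frequency Laplace eigenfunctions on a compact
negatively curved manifold equidistribute. Lindenstrauss \cite{L06} proved it
for Hecke--Maass forms on compact congruence surfaces over $\mathbb{Q}$. He
combined a measure rigidity theorem with the entropy bound of
Bourgain--Lindenstrauss \cite{BoL}. Brooks--Lindenstrauss \cite{BL10,BL14}
showed that one Hecke operator is enough, and Shem-Tov--Silberman \cite{STS}
treated number fields.

For a series of unitary flat bundles, M.~Ma--Q.~Ma \cite{MM} obtained quantum
ergodicity \emph{uniformly} in the bundle. Q.~Ma \cite{Ma} then proved uniform
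QUE in the arithmetic case. We give a simpler proof of this last theorem, under
a weaker hypothesis.

\subsection{Main results}

\subsubsection{Geometric and analytic setup}

Fix a totally real field $L$ of degree $d\geqslant2$ and a quaternion algebra
$D$ over $L$ with exactly one split real place. Then $D$ is a division algebra.
Write $\mathbb{G}$ for its norm one group. The split place gives inclusions
$L\subset\R$ and $\mathbb{G}(L)\subset\SL(\R)$. A second real place, fixed from
now on, gives an injection $\rho\colon\mathbb{G}(L)\to\SU$. A congruence
subgroup $\Gamma\subset\mathbb{G}(L)$ is a cocompact lattice in $\SL(\R)$, and
we put
\begin{gather*}
X=\Gamma\backslash\mathbb{H}^2,\qquad
\M=\Gamma\backslash(\mathbb{H}^2\times\mathbb{S}^3),\\
F_p=\Gamma\backslash\big(\mathbb{H}^2\times\mathrm{Sym}^p(\mathbb{C}^2)\big)
\quad(p\in\mathbb{N}),
\end{gather*}
where $\Gamma$ acts on the second factors through $\rho$. All volume forms are
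scaled to have total mass one.

We realize $\mathrm{Sym}^p(\mathbb{C}^2)\subset L^2(\mathbb{S}^3)$ as the
homogeneous polynomials of degree $p$ on $\mathbb{C}^2$. A section $u$ of $F_p$
is then a function $u(x,z)=u(x)(z)$ on $\M$, with the same $L^2$ norm. The
Laplacian of $F_p$ becomes the nonnegative hyperbolic Laplacian $\Delta$ in the
variable $x$.

Fix \emph{one} good prime $\wp$ of $L$, with Hecke operator $T_{\wp^2}$, see
\S\,\ref{s:hecke}. For each $p$, let $\{u_{p,j}\}_j$ be an orthonormal basis of
$L^2(X,F_p)$ consisting of joint eigensections of $\Delta$ and $T_{\wp^2}$, with
Laplace eigenvalues $\lambda_{p,1}\leqslant\lambda_{p,2}\leqslant\cdots$.

\subsubsection{Arithmetic QUE}

The first result concerns a single bundle.

\begin{theo}\label{t:fixed}
For every $p$ and every $A\in C^\infty(X,\End(F_p))$,
\[
\lim_{j\to\infty}\langle Au_{p,j},u_{p,j}\rangle
=\frac1{p+1}\int_X\tr A\,dv_X .
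\]
\end{theo}

\subsubsection{Arithmetic uniform QUE}

The main result treats all the bundles at once.

\begin{theo}\label{t:uniform}
For every $f\in C^\infty(\M)$,
\[
\lim_{\lambda\to\infty}\ \sup_{(p,j):\,\lambda_{p,j}\geqslant\lambda}
\Big|\int_\M f|u_{p,j}|^2dv_\M-\int_\M f\,dv_\M\Big|=0 .
\]
\end{theo}

These are Theorems 1.1 and 1.2 of \cite{Ma}, where the $u_{p,j}$ must be
eigensections of all Hecke operators. We also prove the versions with momentum
variables given there, see Theorems \ref{t:uniform-full} and
\ref{t:fixed-full}.

\subsection{Main techniques}

The overall strategy is that of \cite{L06}. Like \cite{Ma}, we quote
Lindenstrauss's measure rigidity theorem and do not reprove it. Its hypotheses
are verified here from textbook facts. No lemma of \cite{Ma}, and no earlier
recurrence, entropy or Diophantine estimate, is assumed.

\subsubsection{Recurrence and entropy}

Let $q$ be the norm of $\wp$, and let $\mu$ be a limit of the mass distributions
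of $T_{\wp^2}$-eigenfunctions. For a Borel set $Z$, let $R_n(Z)$ be the largest
number of returns to $Z$ that a point of $Z$ makes within distance $2n$ in its
Hecke tree. We prove that
\begin{equation}\label{e:key}
\mu(Z)\leqslant\frac2M+2q^{1-m}R_{8Mm}(Z)
\qquad\text{for all integers }M,m\geqslant1 .
\end{equation}
Thus sets with subexponentially many returns have small mass. A failure of
recurrence would put positive mass on a set with boundedly many returns.
Components of zero entropy would put a fixed mass on sets with $e^{o(n)}$
returns. So \eqref{e:key} excludes both. It replaces the case analysis of
\cite[\S\,6]{Ma}, as well as the amplifier over many primes, the covering lemma
and the prime ideal theorem in \cite[\S\,7]{Ma}.

The closest earlier argument is that of Brooks--Lindenstrauss
\cite{BL10,BL13,BL14}. From it we take the Chebyshev operators $P_k$ on the tree
and the idea of applying them to an eigenfunction cut off to $Z$. They construct
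an operator that is large on the given eigenfunction and bounded below on the
whole spectrum. This takes a Fej\'er kernel, Dirichlet approximation of the
spectral parameter, and a distinction between tempered and untempered
eigenvalues. For graphs, Ganguly--Srivastava \cite{GS} removed the Dirichlet
approximation and kept the other two ingredients. In higher rank, Shem-Tov
\cite{ST} gets positivity by squaring, as we do, but tunes his kernel by
Diophantine approximation.

We need none of the three ingredients, and we never parametrize the Hecke
spectrum. Since $P_{2k}=P_k^2-2$, either $P_k$ or $P_{2k}$ has eigenvalue at
least one in absolute value. This is the familiar dichotomy behind the amplifier
of Iwaniec--Sarnak \cite{IS}, used at many radii of one tree instead of at many
primes. Adding $M$ such operators with signs and applying Cauchy--Schwarz gives
\eqref{e:key}.

To count returns to a thin tube we use the commutator argument of \cite{BoL},
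see also \cite{BL10,SV,STS}. We run it with traces alone, so that over a number
field it reduces to the product formula.

\subsubsection{The lift and the fibre}

The microlocal lift is that of Zelditch \cite{Z}, Wolpert \cite{W} and
Lindenstrauss \cite{L01}, which is also the one in \cite{Ma}. Its invariance is
usually derived from a second order computation with the Casimir operator. We
obtain it by adding two instances of the Leibniz rule.

Finally, we work throughout with scalar functions on
$\Gamma\backslash(\SL(\R)\times\SU)$. The rigidity theorem, as published,
applies to this space. So the descent to the base and the Hopf argument of
\cite{Ma} are not needed. As in \cite{Ma}, equidistribution along the fibre
comes from the density of $\rho(\Gamma)$.

\subsection{Organization of the paper}

The homogeneous space and its Hecke operators are set up in \S\,\ref{s:setup}.
The main theorems are deduced in \S\,\ref{s:main} from three propositions, on
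invariance, recurrence and entropy. These are proved in \S\,\ref{s:lift},
\S\,\ref{s:rec} and \S\,\ref{s:ent} respectively.

\subsection{Notation}

We write $U(X)=\Gamma\backslash\SL(\R)$, with projection $\pi\colon U(X)\to X$,
and $g_t=\mathrm{diag}(e^{t/2},e^{-t/2})$. Functions and sections on a quotient
by $\Gamma$ are $\Gamma$-invariant objects upstairs, so $\Gamma$ may have
torsion. The constant in $O_f(\cdot)$ depends only on the test function $f$, and
in particular not on $p$.

\section{Flat Vector Bundles and a Homogeneous Space}\label{s:setup}

This section translates the problem into one about functions. We describe the
total space in \S\,\ref{s:total}, the Hecke operators in \S\,\ref{s:hecke}, and
the passage from endomorphisms to functions in \S\,\ref{s:symbol}.

\subsection{The total space}\label{s:total}

Embed $\mathbb{G}(L)$ in $G=\SL(\R)\times\SU$ by
$\gamma\mapsto(\gamma,\rho(\gamma))$. The quotient
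\[
Y=\Gamma\backslash G
\]
is compact, and $\SL(\R)$ acts on it on the right, preserving the Haar
probability measure $dv_Y$. The map $w\mapsto w\cdot(1,0)$ identifies $\SU$ with
$\mathbb{S}^3$, hence $Y/\SO$ with $\M$. In this way functions on $\M$, and
sections of $F_p$ or $\pi^*F_p$, are functions on $Y$.

\subsection{Hecke operators and Hecke--Maass forms}\label{s:hecke}

Write $\Gamma=\mathbb{G}(L)\cap K_f$, with $K_f$ a compact open subgroup of
$\mathbb{G}(\mathbb{A}_f)$. A prime $\wp$ is \emph{good} if $D$ splits at $\wp$
and $K_f=K^\wp\times K_\wp$, where $K_\wp=\SL(\mathcal{O}_\wp)$ inside
$G_\wp=\mathbb{G}(L_\wp)\cong\SL(L_\wp)$. All but finitely many primes are good.
We normalize $|\cdot|_\wp$ so that a uniformizer has absolute value $1/q$.

Put $\Lambda=\mathbb{G}(L)\cap(K^\wp\times G_\wp)$. Since
$\Lambda\cap K_\wp=\Gamma$, the group $\Lambda$ is discrete in $G\times G_\wp$.
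By strong approximation \cite[Chapter 28]{V}, $\mathbb{G}(L)$ is dense in
$\mathbb{G}(\mathbb{A}_f)$. Hence $G_\wp=\Lambda K_\wp$, and
\begin{equation}\label{e:Y}
Y\cong\Lambda\backslash(G\times G_\wp)/K_\wp,\qquad
\Gamma g\mapsto\Lambda(g,1)K_\wp .
\end{equation}

Let $o$ be the vertex fixed by $K_\wp$ in the $(q+1)$-regular Bruhat--Tits tree.
For $\gamma\in\Lambda$, let $2\ell(\gamma)$ be the distance from $o$ to
$\gamma o$. Equivalently, $q^{\ell(\gamma)}$ is the largest $\wp$-adic absolute
value of an entry of $\gamma$. Thus $\ell$ vanishes on $\Gamma$, and
\begin{equation}\label{e:length}
\ell(\gamma^{-1})=\ell(\gamma),\qquad
\ell(\gamma\gamma')\leqslant\ell(\gamma)+\ell(\gamma'),\qquad
|\tr\gamma|_\wp\leqslant q^{\ell(\gamma)} .
\end{equation}
The map $\Gamma\gamma\mapsto\gamma^{-1}o$ identifies $\Gamma\backslash\Lambda$
with the vertices at even distance from $o$. Summing over spheres gives the
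Hecke operators $T_k=T_{\wp^{2k}}$, and summing over balls gives operators
$B_n$:
\[
T_kf(\Gamma g)=\sum_{\gamma\in\Gamma\backslash\Lambda,\ \ell(\gamma)=k}
f(\Gamma\gamma g),\qquad B_n=T_0+\cdots+T_n .
\]
They are self-adjoint on $L^2(Y)$, commute with right translations, and satisfy
the usual tree relations
\begin{equation}\label{e:tree}
\begin{aligned}
T_1^2&=T_2+(q-1)T_1+q(q+1),\\
T_1T_k&=T_{k+1}+(q-1)T_k+q^2T_{k-1}\qquad(k\geqslant2).
\end{aligned}
\end{equation}
On sections of $F_p$ they are the Hecke operators of \cite{Ma}.

By a \emph{Hecke--Maass form} we mean a function $u\in C^\infty(\M)$ of $L^2$
norm one which is an eigenfunction of $T_1$ and satisfies $\Delta u=\lambda u$
with $\lambda\geqslant5/4$. Every $u_{p,j}$ with $\lambda_{p,j}\geqslant5/4$ is
one.

\subsection{From endomorphisms to functions}\label{s:symbol}

The following standard fact about Toeplitz symbols (compare
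\cite[\S\,2.4]{Ma}) is needed only for the statements with $p$ fixed.

\begin{lemma}\label{l:symbol}
For each $A\in C^\infty(U(X),\pi^*\End(F_p))$ there is $f\in C^\infty(Y)$ such
that, for all sections $s$ of $\pi^*F_p$,
\[
\langle As,s\rangle=\int_Yf|s|^2dv_Y,\qquad
\frac1{p+1}\int_{U(X)}\tr A\,dv_{U(X)}=\int_Yf\,dv_Y .
\]
If $A$ is pulled back from $X$, then $f\in C^\infty(\M)$.
\end{lemma}

\begin{proof}
Let $\alpha_0,\dots,\alpha_p$ be the orthonormal basis of
$\mathrm{Sym}^p(\mathbb{C}^2)$ formed by the normalized monomials. The products
$\alpha_j\overline{\alpha_k}$ are distinct monomials of degree $2p$ in
$z,\bar z$, so they are linearly independent on $\mathbb{S}^3$. Their span is
stable under $\SU$ and under complex conjugation. Hence each endomorphism $a$ of
$\mathrm{Sym}^p(\mathbb{C}^2)$ determines a unique $\sigma_a$ in this span with
$\langle a\alpha,\alpha'\rangle=\int\sigma_a\alpha\overline{\alpha'}$ for all
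$\alpha,\alpha'$. By uniqueness, $a\mapsto\sigma_a$ is linear and
$\SU$-equivariant. The function $\sum_j|\alpha_j|^2$ is $\SU$-invariant, hence
equal to $p+1$, so $\tr a=(p+1)\int\sigma_a$. Take $f(x,z)=\sigma_{A(x)}(z)$.
\end{proof}

\section{Arithmetic Uniform QUE}\label{s:main}

Here the main theorems are reduced to three propositions. These are stated in
\S\,\ref{s:rigidity} after the rigidity theorem. The limit measure is identified
in \S\,\ref{s:haar}, and the theorems follow in \S\,\ref{s:proofs}.

\subsection{Measure rigidity}\label{s:rigidity}

\begin{theo}[{Lindenstrauss \cite[Theorem 1.1]{L06}}]\label{t:rigid}
Let $S$ be a finite product of algebraic groups over $\R$, $\mathbb{C}$ or
fields $\mathbb{Q}_l$, and let $K\subset S$ be a compact subgroup. Let $\Lambda$
be a discrete subgroup of $\SL(\R)\times S$ with $\Lambda\cap S$ finite. Suppose
that a probability measure $\mu$ on $\Lambda\backslash(\SL(\R)\times S)/K$
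satisfies the following conditions.
\begin{itemize}
\item[{[I]}] It is invariant under the diagonal subgroup of $\SL(\R)$.
\item[{[R]}] It is $S/K$-recurrent: for each Borel set $Z$ and $\mu$-almost
every $\Lambda gK\in Z$, the set $\{hK\in S/K:\Lambda ghK\in Z\}$ is unbounded.
\item[{[E]}] Almost all of its ergodic components for $(g_t)$ have positive
entropy.
\end{itemize}
Then $\mu$ is a combination of $\SL(\R)$-invariant algebraic measures. In
particular, $\mu$ is $\SL(\R)$-invariant.
\end{theo}

We apply this to \eqref{e:Y}, with $S=\SU\times G_\wp$ and
$K=\{1\}\times K_\wp$. The group $G_\wp$ is of the required kind by restriction
of scalars. Also $\Lambda\cap S$ is trivial, because $\Lambda$ injects into
$\SL(\R)$.

In \S\,\ref{s:lift} we attach to each Hecke--Maass form $u$ a \emph{lift}
$s\in C^\infty(Y)$. If $u$ is a section of $F_p$, then $s$ is a section of
$\pi^*F_p$.

\begin{prop}\label{p:lift}
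The lift $s$ is a $T_1$-eigenfunction of norm one, and
\begin{equation}\label{e:proj}
\int_Yf|s|^2dv_Y=\int_\M f|u|^2dv_\M+O_f(\lambda^{-1/4})
\qquad\text{for }f\in C^\infty(\M).
\end{equation}
Every weak star limit of the measures $|s|^2dv_Y$ along a sequence with
$\lambda\to\infty$ satisfies \textup{[I]}.
\end{prop}

Call $\mu$ a \emph{Hecke limit} if it is the weak star limit of measures
$|s_i|^2dv_Y$, where the $s_i\in C^\infty(Y)$ are $T_1$-eigenfunctions of norm
one. Since $Y$ is compact, $\mu$ is a probability measure.

\begin{prop}\label{p:rec}
Every Hecke limit satisfies \textup{[R]}.
\end{prop}

\begin{prop}\label{p:ent}
Every Hecke limit that satisfies \textup{[I]} also satisfies \textup{[E]}.
\end{prop}

\subsection{Equidistribution on the total space}\label{s:haar}

\begin{theo}\label{t:haar}
A Hecke limit $\mu$ that satisfies \textup{[I]} is equal to $dv_Y$.
\end{theo}

\begin{proof}
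By Propositions \ref{p:rec} and \ref{p:ent} and Theorem \ref{t:rigid}, $\mu$ is
$\SL(\R)$-invariant. Its lift to $G$ is therefore the product of a Haar measure
on $\SL(\R)$ and a finite measure $\nu$ on $\SU$. The lift is left
$\Gamma$-invariant, so $\nu$ is left invariant under the closure of
$\rho(\Gamma)$. A proper closed subgroup of $\SU$ has dimension at most one and
is thus virtually abelian. The group $\rho(\Gamma)\cong\Gamma$ is not, because
$\Gamma$ is a lattice in $\SL(\R)$. So the closure is $\SU$, and $\nu$ is a Haar
measure.
\end{proof}

\subsection{Proofs of the main results}\label{s:proofs}

Let $s_{p,j}$ denote the lift of $u_{p,j}$.

\begin{theo}\label{t:uniform-full}
For every $f\in C^\infty(Y)$,
\[
\lim_{\lambda\to\infty}\ \sup_{(p,j):\,\lambda_{p,j}\geqslant\lambda}
\Big|\int_Yf|s_{p,j}|^2dv_Y-\int_Yf\,dv_Y\Big|=0 .
\]
\end{theo}

\begin{proof}
Otherwise the difference stays away from zero along a sequence $(p_i,j_i)$ with
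$\lambda_{p_i,j_i}\to\infty$. By compactness, the measures
$|s_{p_i,j_i}|^2dv_Y$ converge along a subsequence. The limit is $dv_Y$ by
Proposition \ref{p:lift} and Theorem \ref{t:haar}, a contradiction.
\end{proof}

\begin{theo}\label{t:fixed-full}
For every $p$ and every $A\in C^\infty(U(X),\pi^*\End(F_p))$,
\[
\lim_{j\to\infty}\langle As_{p,j},s_{p,j}\rangle
=\frac1{p+1}\int_{U(X)}\tr A\,dv_{U(X)} .
\]
\end{theo}

\begin{proof}
We have $\lambda_{p,j}\to\infty$ as $j\to\infty$. Apply Theorem
\ref{t:uniform-full} to the function given by Lemma \ref{l:symbol}.
\end{proof}

Theorem \ref{t:uniform-full} and \eqref{e:proj} give Theorem \ref{t:uniform}.
Theorem \ref{t:uniform} and Lemma \ref{l:symbol} then give Theorem
\ref{t:fixed}.

\section{Microlocal Lifts of Eigensections}\label{s:lift}

We recall the lift in \S\,\ref{s:construct} and prove Proposition \ref{p:lift}
in \S\,\ref{s:invariance}.

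\subsection{Construction of the lift}\label{s:construct}

The matrices
\[
H=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
W=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
E^\pm=\frac12\begin{pmatrix}1&\pm i\\ \pm i&-1\end{pmatrix}
\]
act on $C^\infty(Y)$ as divergence free vector fields, by differentiating right
translations. The field $H$ generates $(g_t)$, the fields $E^\pm$ are complex
conjugates, and $E^++E^-=2H$. A function $\phi$ has \emph{weight} $j$ if
$W\phi=ij\phi$. Different weights are orthogonal, and $E^\pm$ changes the weight
by $\pm1$. The Casimir operator
\begin{equation}\label{e:casimir}
\Omega=-E^-E^++W^2+iW=-E^+E^-+W^2-iW
\end{equation}
commutes with these fields and equals $\Delta$ in weight zero.

Let $u$ be a Hecke--Maass form. Write $\lambda=r^2+\frac14$ with $r\geqslant1$,
and put $b_j=ir+\frac12+j$. On the $\lambda$-eigenspace of $\Omega$,
\eqref{e:casimir} gives $E^-E^+=-|b_j|^2$ in weight $j$ and $E^+E^-=-|b_j|^2$ in
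weight $j+1$. The adjoint of $E^+$ is $-E^-$. So on this eigenspace
$b_j^{-1}E^+$ maps weight $j$ isometrically onto weight $j+1$, with inverse
$-\bar b_j^{-1}E^-$. Starting from $\phi_0=u$, we obtain unit vectors $\phi_j$
of weight $j$ with
\begin{equation}\label{e:ladder}
E^+\phi_j=b_j\phi_{j+1},\qquad E^-\phi_{j+1}=-\bar b_j\phi_j
\qquad(j\in\mathbb{Z}).
\end{equation}
The lift of $u$ is
\[
s=\frac1{\sqrt{2N+1}}\sum_{|j|\leqslant N}\phi_j,\qquad N=\lceil r^{1/2}\rceil .
\]
It has norm one. It is a $T_1$-eigenfunction, because $T_1$ commutes with
$E^\pm$. Since $E^\pm$ do not involve the variable in $\SU$, sections of $F_p$
lift to sections of $\pi^*F_p$.

\subsection{Projection and invariance}\label{s:invariance}

Let $f\in C^\infty(Y)$ be $\SO$-finite, that is, a finite sum of weight vectors.
Then $E^\pm f$ and $Hf$ are $\SO$-finite too. Put
\[
I_{j,k}(f)=\int_Yf\phi_j\overline{\phi_k}\,dv_Y,\qquad
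I(f)=\sum_{j\in\mathbb{Z}}I_{j,0}(f).
\]
We have $|I_{j,k}(f)|\leqslant\|f\|_\infty$, and $I_{j,k}(f)=0$ unless
$j-k=O_f(1)$. Expand $E^+(\phi_j\overline{\phi_{k+1}})$ and
$E^-(\phi_{j+1}\overline{\phi_k})$ by \eqref{e:ladder}, multiply by $f$ and
integrate by parts. This gives
\begin{align}
-I_{j,k+1}(E^+f)&=b_jI_{j+1,k+1}(f)-b_kI_{j,k}(f),\label{e:plus}\\
-I_{j+1,k}(E^-f)&=\bar b_kI_{j+1,k+1}(f)-\bar b_jI_{j,k}(f).\label{e:minus}
\end{align}

Since $b_j-b_k=j-k$ and $|b_j|\geqslant r$, \eqref{e:plus} shows that
\begin{equation}\label{e:shift}
I_{j+1,k+1}(f)-I_{j,k}(f)=O_f(1/r)\qquad\text{uniformly in }j,k .
\end{equation}
Hence $I_{j,k}(f)=I_{j-k,0}(f)+O_f(N/r)$ for $|k|\leqslant N$. Only $O_f(1)$
values of $j-k$ contribute, and each occurs for $2N+O_f(1)$ pairs with
$|j|,|k|\leqslant N$. Therefore
\begin{equation}\label{e:approx}
\int_Yf|s|^2dv_Y=\frac1{2N+1}\sum_{|j|,|k|\leqslant N}I_{j,k}(f)
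=I(f)+O_f(r^{-1/2}).
\end{equation}
For $f\in C^\infty(\M)$ we have $I(f)=I_{0,0}(f)$, which proves \eqref{e:proj}.

Now add \eqref{e:plus} and \eqref{e:minus} with $k=0$. The terms in $ir$ cancel,
leaving
\[
-I_{j,1}(E^+f)-I_{j+1,0}(E^-f)=(j+1)\big(I_{j+1,1}(f)-I_{j,0}(f)\big).
\]
All terms vanish unless $j=O_f(1)$. By \eqref{e:shift}, the right side is
$O_f(1/r)$, and $I_{j,1}(E^+f)=I_{j-1,0}(E^+f)+O_f(1/r)$. Summing over $j$ gives
$I(Hf)=O_f(1/r)$.

By \eqref{e:approx}, any limit $\mu$ as $\lambda\to\infty$ satisfies
$\int Hf\,d\mu=0$. The $\SO$-finite smooth functions are dense in $C^1(Y)$, so
$\mu$ is $(g_t)$-invariant. It is also invariant under $-1=e^{2\pi W}$, which
fixes every $\phi_j$. This proves [I], and with it Proposition \ref{p:lift}.
\qed

\section{Hecke Recurrence}\label{s:rec}

After recalling the Chebyshev operators in \S\,\ref{s:cheb}, we prove the
inequality \eqref{e:key} in \S\,\ref{s:noncon}. Proposition \ref{p:rec} follows
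in \S\,\ref{s:recproof}.

\subsection{Chebyshev operators}\label{s:cheb}

Put $Q_{-1}=-1$, and for $k\geqslant0$ put $Q_k=q^{-k}B_k$ and
$P_k=Q_k-Q_{k-1}$. Thus
\begin{equation}\label{e:P}
P_0=2,\qquad P_k=q^{-k}\big(T_k-(q-1)B_{k-1}\big)\quad(k\geqslant1).
\end{equation}
Summing \eqref{e:tree} gives $(T_1-q+1)B_k=B_{k+1}+q^2B_{k-1}$ for
$k\geqslant1$. This says that $P_1Q_k=Q_{k+1}+Q_{k-1}$, which also holds for
$k=0$. Hence $P_1P_k=P_{k+1}+P_{k-1}$ for $k\geqslant1$. So $P_k$ is the same
polynomial in $P_1$ as $w^k+w^{-k}$ is in $w+w^{-1}$, and
\begin{equation}\label{e:product}
P_jP_k=P_{j+k}+P_{|j-k|}\qquad(j,k\geqslant0).
\end{equation}

\subsection{Nonconcentration}\label{s:noncon}

For a Borel set $Z\subset Y$ define
\[
R_n(Z)=\sup_{y\in Z}B_n\one_Z(y),\qquad R_n(\emptyset)=0 .
\]
This number is nondecreasing in both $n$ and $Z$.

\begin{prop}\label{p:key}
The inequality \eqref{e:key} holds for every Hecke limit $\mu$ and every Borel
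set $Z\subset Y$.
\end{prop}

\begin{proof}
Put $n=8Mm$ and $\varepsilon=q^{1-m}R_n(Z)$. Suppose first that
$\mu=|s|^2dv_Y$, where $s$ is a $T_1$-eigenfunction of norm one. Let
$f=\one_Zs$, so that $\|f\|^2=\langle f,s\rangle=\mu(Z)$. For
$m\leqslant k\leqslant n$, \eqref{e:P} gives
\begin{equation}\label{e:small}
|\langle P_kf,f\rangle|\leqslant q^{1-k}\big\langle B_k|f|,|f|\big\rangle
\leqslant q^{1-k}\big\langle B_k\one_Z,|f|^2\big\rangle
\leqslant\varepsilon\mu(Z).
\end{equation}
For the middle step, integrate the pointwise inequality
$2|f|\,B_k|f|\leqslant|f|^2B_k\one_Z+\one_ZB_k(|f|^2)$ and use that $B_k$ is
self-adjoint.

Write $P_ks=a_ks$, with $a_k\in\R$. By \eqref{e:product} we have
$a_{2k}=a_k^2-2$, so $|a_k|\geqslant1$ or $|a_{2k}|\geqslant1$. From each of the
$M$ disjoint pairs $\{jm,2jm\}$, $j=1,3,\dots,2M-1$, choose an index $k$ with
$|a_k|\geqslant1$. Let $J$ be the set of chosen indices, and put
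\[
\Phi=\sum_{k\in J}\operatorname{sgn}(a_k)P_kf .
\]
Then $\langle\Phi,s\rangle=\sum_{k\in J}|a_k|\,\mu(Z)\geqslant M\mu(Z)$. By
Cauchy--Schwarz and \eqref{e:product},
\begin{align*}
M^2\mu(Z)^2\leqslant\|\Phi\|^2
&\leqslant\sum_{j,k\in J}\Big(|\langle P_{j+k}f,f\rangle|
+|\langle P_{|j-k|}f,f\rangle|\Big)\\
&\leqslant(2M+2M^2\varepsilon)\,\mu(Z).
\end{align*}
Indeed, $P_0=2$ occurs $M$ times, and every other index lies in $[m,n]$, where
\eqref{e:small} applies. This proves \eqref{e:key} for $\mu=|s|^2dv_Y$.

Now let $\mu$ be a weak star limit of such measures $\mu_i$. For open $Z$ the
inequality persists, since $\mu(Z)\leqslant\liminf_i\mu_i(Z)$. For compact $Z$,
let $Z_i$ be its closed $1/i$-neighbourhood. The sets
\[
\{y\in Z_i:B_n\one_{Z_i}(y)\geqslant R_n(Z)+1\}
\]
are compact, decrease with $i$, and have empty intersection. So one of them is
empty, and for that $i$ we have $R_n(Z_i)\leqslant R_n(Z)$. The open case,
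applied to the interior of $Z_i$, gives \eqref{e:key} for $Z$. Inner regularity
extends it to all Borel sets.
\end{proof}

\subsection{Proof of Hecke recurrence}\label{s:recproof}

Given a Borel set $Z$ and $j\geqslant1$, let $Z^{(j)}$ be the set of $y\in Z$
with $B_n\one_Z(y)\leqslant j$ for all $n$. Then $R_n(Z^{(j)})\leqslant j$ for
all $n$. Letting $m\to\infty$ and then $M\to\infty$ in \eqref{e:key} gives
$\mu(Z^{(j)})=0$. So for $\mu$-almost every $\Gamma g\in Z$, infinitely many
$\gamma\in\Gamma\backslash\Lambda$ satisfy $\Gamma\gamma g\in Z$. Under
\eqref{e:Y} the point $\Gamma\gamma g$ is $\Lambda(g,\gamma^{-1})K_\wp$, and an
infinite subset of $G_\wp/K_\wp$ is unbounded. This proves Proposition
\ref{p:rec}. \qed

\section{Positive Entropy}\label{s:ent}

We count Hecke returns to a thin tube in \S\,\ref{s:tube}. In
\S\,\ref{s:entproof} we insert the count into \eqref{e:key} and obtain
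Proposition \ref{p:ent}.

\subsection{Returns to a tube}\label{s:tube}

The arithmetic input is the inequality
\begin{equation}\label{e:gap}
|\tr\beta-2|\cdot\max\big(1,|\tr\beta|_\wp\big)\geqslant4^{1-d}
\qquad\text{for }\beta\in\Lambda\setminus\{1\}.
\end{equation}
To prove it, note that $2-\tr\beta\in L$ is the reduced norm of $1-\beta$. It is
nonzero because $D$ is a division algebra. At every place other than $\wp$ and
the split real place, $\beta$ lies in a compact group. So $2-\tr\beta$ is
integral at the finite places other than $\wp$, and has absolute value at most
$4$ at the $d-1$ nonsplit real places. The product formula gives \eqref{e:gap}.

For a real matrix, let $\|\cdot\|$ be the largest absolute value of an entry.
For $0<\delta<1$ and an integer $\tau\geqslant0$, define the tube
\[
\mathcal{T}_\tau=\{h\in\SL(\R):\|g_{-t}hg_t-1\|\leqslant\delta
\text{ for all integers }|t|\leqslant\tau\}.
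\]
Its elements have off-diagonal entries of size at most $\delta e^{-\tau}$.
Diagonal matrices commute, so $hh'-h'h=O(\delta e^{-\tau})$ for
$h,h'\in\mathcal{T}_\tau$. Also $h^{-1}h'-1=O(\delta)$, and both constants are
absolute. We can therefore fix $\delta$ so small that, for all $\tau$ and all
$h,h'\in\mathcal{T}_\tau$,
\begin{equation}\label{e:traces}
|\tr(hh'h^{-1}h'^{-1})-2|<4^{1-d}e^{-\tau},\qquad
|\tr(h^{-1}h')-2|<4^{1-d}.
\end{equation}
Since $U(X)$ is compact, we may also require that $h\mapsto xh$ be injective on
$\{\|h-1\|\leqslant3\delta\}$ for every $x\in U(X)$.

\begin{lemma}\label{l:count}
Let $n\geqslant1$, $e^\tau\geqslant q^{4n}$ and $g\in\SL(\R)$. Then at most
$4n+1$ elements $\beta\in\Lambda\cap g\mathcal{T}_\tau g^{-1}$ have
$\ell(\beta)\leqslant n$.
\end{lemma}

\begin{proof}
By \eqref{e:length}, the trace of the commutator of two such elements has
$\wp$-adic absolute value at most $q^{4n}$. By \eqref{e:gap} and the first bound
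in \eqref{e:traces}, the commutator is trivial. So all these elements lie in one
subfield $L'\supset L$ of $D$, and $[L':L]\leqslant2$.

Extend $|\cdot|_\wp$ to $L'$. Its nonzero values lie in
$q^{\frac12\mathbb{Z}}$. Since $\beta+\beta^{-1}=\tr\beta$, we have
$q^{-n}\leqslant|\beta|_\wp\leqslant q^n$, which leaves $4n+1$ possible values.
If $|\beta|_\wp=|\beta'|_\wp$, then $|\tr(\beta^{-1}\beta')|_\wp\leqslant1$. By
\eqref{e:gap} and the second bound in \eqref{e:traces}, this forces
$\beta=\beta'$.
\end{proof}

Take a finite Borel partition of $U(X)$ so fine that $x'\in x\mathcal{T}_0$
whenever $x$ and $x'$ lie in the same piece. Let $\mathcal{P}$ be its pullback
to $Y$, and put $\mathcal{P}_\tau=\bigvee_{t=-\tau}^{\tau}\mathcal{P}g_t$.

\begin{lemma}\label{l:atom}
If $n\geqslant1$ and $e^\tau\geqslant q^{8n}$, then $B_n\one_C\leqslant8n+1$ on
$Y$ for every atom $C$ of $\mathcal{P}_\tau$.
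\end{lemma}

\begin{proof}
Let $x,x'\in U(X)$ be the projections of two points of $C$, and write $x'=xh$
with $h\in\mathcal{T}_0$. We claim that $h\in\mathcal{T}_\tau$. For integers
$|t|\leqslant\tau$, the point $x'g_t=xg_t(g_{-t}hg_t)$ lies in
$xg_t\mathcal{T}_0$. By injectivity, $\|g_{-t}hg_t-1\|\leqslant3\delta$ therefore
implies $\|g_{-t}hg_t-1\|\leqslant\delta$. Changing $t$ by one multiplies this
norm by at most $e<3$, so the claim follows by induction on $|t|$.

Now fix $(g,w)\in G$. Let $\Gamma\gamma_1,\dots,\Gamma\gamma_k$ be the distinct
cosets with $\ell(\gamma_i)\leqslant n$ and $\Gamma\gamma_i(g,w)\in C$. By the
claim, we can choose the representatives so that
$\gamma_ig\in\gamma_1g\mathcal{T}_\tau$. The $k$ distinct elements
$\gamma_i\gamma_1^{-1}$ then lie in
$(\gamma_1g)\mathcal{T}_\tau(\gamma_1g)^{-1}$ and have $\ell\leqslant2n$. Lemma
\ref{l:count} gives $k\leqslant8n+1$.
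\end{proof}

\subsection{Proof of positive entropy}\label{s:entproof}

Let $\mu$ be a Hecke limit satisfying [I]. Suppose that its ergodic components
of zero entropy have total weight $c>0$. Their normalized average $\nu$ is an
invariant probability measure with $c\nu\leqslant\mu$. Entropy is the average of
the entropies of the components \cite[\S\,9.6]{VO}, so $g_1$ has zero entropy
with respect to $\nu$. Thus
\[
\eta_\tau=-\sum_{C\in\mathcal{P}_\tau}\nu(C)\log\nu(C)=o(\tau)
\qquad(\tau\to\infty).
\]
Let $Z_\tau$ be the union of the atoms $C\in\mathcal{P}_\tau$ with
$\nu(C)\geqslant e^{-2\eta_\tau}$. There are at most $e^{2\eta_\tau}$ of them,
and $\nu(Z_\tau)\geqslant\frac12$ by Markov's inequality.

Take $n=8Mm$ and $\tau=\lceil8n\log q\rceil$. Lemma \ref{l:atom} gives
$R_n(Z_\tau)\leqslant(8n+1)e^{2\eta_\tau}$, so by \eqref{e:key},
\[
\frac c2\leqslant\mu(Z_\tau)\leqslant\frac2M+2q^{1-m}(8n+1)e^{2\eta_\tau}.
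\]
Fix $M>4/c$ and let $m\to\infty$. Both $n$ and $\tau$ grow linearly in $m$, so
the last term is $q^{-m}e^{o(m)}$ and tends to zero. This contradiction proves
Proposition \ref{p:ent}, and completes the proofs of Theorems \ref{t:fixed} and
\ref{t:uniform}. \qed

\begin{thebibliography}{99}

\bibitem{BoL} J.~Bourgain and E.~Lindenstrauss. Entropy of quantum limits.
\emph{Comm. Math. Phys.}, 233(1):153--171, 2003.

\bibitem{BL10} S.~Brooks and E.~Lindenstrauss. Graph eigenfunctions and quantum
unique ergodicity. \emph{C. R. Math. Acad. Sci. Paris}, 348:829--834, 2010.
arXiv:1006.3583.

\bibitem{BL13} S.~Brooks and E.~Lindenstrauss. Non-localization of
eigenfunctions on large regular graphs. \emph{Israel J. Math.}, 193:1--14, 2013.
arXiv:0912.3239.

\bibitem{BL14} S.~Brooks and E.~Lindenstrauss. Joint quasimodes, positive
entropy, and quantum unique ergodicity. \emph{Invent. Math.}, 198(1):219--259,
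2014.

\bibitem{GS} S.~Ganguly and N.~Srivastava. On non-localization of eigenvectors
of high girth graphs. arXiv:1803.08038.

\bibitem{IS} H.~Iwaniec and P.~Sarnak. $L^\infty$ norms of eigenfunctions of
arithmetic surfaces. \emph{Ann. of Math. (2)}, 141(2):301--320, 1995.

\bibitem{L01} E.~Lindenstrauss. On quantum unique ergodicity for
$\Gamma\backslash\mathbb{H}\times\mathbb{H}$. \emph{Internat. Math. Res.
Notices}, (17):913--933, 2001.

\bibitem{L06} E.~Lindenstrauss. Invariant measures and arithmetic quantum unique
ergodicity. \emph{Ann. of Math. (2)}, 163(1):165--219, 2006.

\bibitem{MM} M.~Ma and Q.~Ma. Semiclassical analysis, geometric representation
and quantum ergodicity. \emph{Comm. Math. Phys.}, 405(11):259, 2024.

\bibitem{Ma} Q.~Ma. Arithmetic uniform ergodicity for flat vector bundles. arXiv
preprint, first posted November 2024.

\bibitem{RS} Z.~Rudnick and P.~Sarnak. The behaviour of eigenstates of
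arithmetic hyperbolic manifolds. \emph{Comm. Math. Phys.}, 161(1):195--213,
1994.

\bibitem{ST} Z.~Shem-Tov. Positive entropy using Hecke operators at a single
place. arXiv:2002.08057.

\bibitem{STS} Z.~Shem-Tov and L.~Silberman. Arithmetic quantum unique ergodicity
for products of hyperbolic 2- and 3-spaces. \emph{J. Anal. Math.},
158(2):413--448, 2026.

\bibitem{SV} L.~Silberman and A.~Venkatesh. Entropy bounds and quantum unique
ergodicity for Hecke eigenfunctions on division algebras. \emph{Contemp. Math.},
739:171--197, 2019.

\bibitem{VO} M.~Viana and K.~Oliveira. \emph{Foundations of ergodic theory}.
Cambridge University Press, 2016.

\bibitem{V} J.~Voight. \emph{Quaternion algebras}. Graduate Texts in Mathematics
288. Springer, 2021.

\bibitem{W} S.~A. Wolpert. Semiclassical limits for the hyperbolic plane.
\emph{Duke Math. J.}, 108(3):449--509, 2001.

\bibitem{Z} S.~Zelditch. Uniform distribution of eigenfunctions on compact
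hyperbolic surfaces. \emph{Duke Math. J.}, 55(4):919--941, 1987.

\end{thebibliography}

\end{document}
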